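\documentclass[aps,prd,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\gamma}
\newcommand{\dphi}{\delta\phi}
\newcommand{\tp}{\tilde\psi}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{Gauge invariant variables that are regular across $\g$-crossings and turning points on all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The usual equation for the scalar perturbations of a Galileon bounce is singular at $\g$-crossing. The known gauge invariant first order equations that avoid this point are singular where the field comes to rest. We remove all such singularities together, in every covariant theory of a metric and $N$ scalar fields with second order field equations. On spatially flat backgrounds with a positive effective Planck mass squared, we construct $2N$ explicit canonical gauge invariant variables. Their equations are smooth for every wavenumber $k\geq0$ as long as the kinetic matrix of the background is invertible. If that matrix degenerates, some perturbation diverges in every gauge. In the absence of ghosts, the evolution is bounded uniformly in $k$ if and only if the gradient matrix is positive definite. The regular equations, and a uniform bound, extend to single field beyond Horndeski bounces.
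\end{abstract}
\maketitle

\section{Introduction}

A classical bounce replaces the initial singularity by a smooth passage from contraction to expansion~\cite{BP}. In a spatially flat universe this requires $\dot H>0$ for a while. That can be arranged without ghosts in Galileon models~\cite{Gbounce} and in their Horndeski~\cite{Horndeski,KYY} and beyond Horndeski~\cite{GLPV} extensions. The standard equation for the curvature perturbation in these theories divides by a background function $\g$, which equals $H$ in Einstein gravity. A solution that is Einsteinian both before and after the bounce must therefore pass through $\g=0$.

This $\g$-crossing is known to be harmless in several settings. Battarra et al.\ evolved through it in the harmonic gauge~\cite{Battarra}. Ijjas used the Newtonian gauge in a conformally coupled subclass of Horndeski theory~\cite{Ijjas}; see also Refs.~\cite{IPS,HKT}. Mironov, Rubakov and Volkova showed by a series expansion that the unitary gauge solutions are regular at a simple zero of $\g$, including beyond Horndeski~\cite{MRV}. The case $\g\equiv0$ is studied in Ref.~\cite{MS}. Raveendran gave first order equations for two gauge invariant quantities in the cubic Galileon model, and left their extension to general Horndeski theories open~\cite{Raveendran}.

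The treatments of Refs.~\cite{Ijjas,MRV,Raveendran} concern one field and involve division by $\dot\phi$. They therefore fail at turning points of the field, which are usually handled by a further change of variables~\cite{GKW,KT}. The multi-Galileon perturbation equations are written in the flat gauge~\cite{KTY}, which fails at $\g$-crossing. To our knowledge, no set of gauge invariant variables has been shown to be regular at all these points and on all scales, with an evolution bounded uniformly in the wavenumber.

In this work we construct such variables for all second order scalar--tensor theories with any number of fields. The zeros of $\g$, $H$, $\dot H$ and the field velocities may have any order, may coincide, and may fill intervals. We also identify the singularities that cannot be removed, and give a necessary and sufficient condition for the uniform bound.

Three standard tools are used: fixing a quadratic action by gauge invariance~\cite{Lagos}, using coordinate changes that do not decay at infinity~\cite{Weinberg}, and Hamiltonian reduction~\cite{Langlois}. The new step concerns the generator of time translations, viewed as a vector in the phase space of a mode. Its components include $\g$ and $\dot\phi$, but the whole vector never vanishes and always stays in one half space. A single formula then gives a frame transverse to it.

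We set $\hbar=c=M_{\rm Pl}=1$ and use the signature $(-,+,+,+)$. Overdots are cosmic time derivatives. Field indices $I=1,\dots,N$ are mostly suppressed, and a centred dot contracts them. Fourier modes are taken real, so that the imaginary unit introduced below refers only to phase space.

Section~\ref{sec:model} specifies the theories. Section~\ref{sec:pert} derives the regular equations and their properties. Sections~\ref{sec:gal} and~\ref{sec:bh} treat Galileon and beyond Horndeski bounces, and section~\ref{sec:disc} discusses the scope of the results.

\section{The model}\label{sec:model}

Let $S[g_{\mu\nu},\phi^I]$ be a local, generally covariant action whose field equations are of second order and smooth near the background. This includes Horndeski and generalized multi-Galileon theories, with any number of minimally coupled scalar matter fields. We do not need the explicit Lagrangian. The background is a smooth solution
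\begin{equation}
ds^2=-dt^2+a^2(t)\,\delta_{ij}\,dx^i dx^j,\qquad \phi^I=\phi^I(t),
\end{equation}
on a compact time interval $\cI$. We set aside Minkowski space with constant fields, and assume nothing else about the zeros of $H$, $\dot H$ or $\dot\phi^I$.

The coefficient $G(t)$ defined in Eq.~\eqref{eq:M} below plays the role of the squared effective Planck mass. We assume $G>0$ on $\cI$. The case $G<0$ follows by reversing the overall sign of the action.

\section{Evolution of perturbations}\label{sec:pert}

\subsection{The quadratic action}\label{sec:action}

The perturbed fields are $\phi^I+\dphi^I$, and the perturbed metric is
\begin{equation}
ds^2=-(1+2A)\,dt^2+2a\,\partial_iB\,dt\,dx^i
+a^2\left[(1-2\psi)\delta_{ij}+2\partial_i\partial_jE\right]dx^idx^j .
\end{equation}
A change of spatial coordinates removes $E$ and replaces $aB$ by $\sigma=aB-a^2\dot E$. The equation for $E$ is then implied by the Noether identity. Define
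\begin{equation}
s=k^2\sigma/a^2,\qquad y=\delta\dot\phi-\dot\phi A .
\end{equation}
A time shift $\xi(t,{\bf x})$ generates the gauge mode
\begin{equation}\label{eq:gauge}
(A,\psi,\sigma,\dphi,y)=(-\dot\xi,\;H\xi,\;\xi,\;-\dot\phi\,\xi,\;-\ddot\phi\,\xi).
\end{equation}

The linearized equations are self-adjoint and of second order. Each term of the quadratic Lagrangian can therefore be written with at most two derivatives. With $q=(A,\psi,\dphi)$ and $\delta g_{0i}=\partial_i\sigma$, isotropy leaves
\begin{equation}\label{eq:general}
L=L_0(q,\dot q)+k^2\left[\tfrac12a\,q\cdot\Gamma q+a\sigma M+\nu_0\sigma^2+\nu_1\dot\sigma^2\right]+\nu_2k^4\sigma^2,
\qquad M=m_1\cdot\dot q+m_0\cdot q .
\end{equation}
Here $L_0$ does not depend on $k$, and all coefficients are smooth functions of $t$. Since the equations are local, every gauge mode solves them, whether or not it decays at spatial infinity. We use this in three steps.

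\emph{(i) The momentum constraint.} The $0i$ equation is
\begin{equation}
\partial_i\left[aM+2\nu_0\sigma-2(\nu_1\dot\sigma)^{\cdot}-2\nu_2\nabla^2\sigma\right]=0 .
\end{equation}
A translation $\xi^i=w^i(t)$ gives $q=0$ and $\sigma=a^2\dot{\bf w}\cdot{\bf x}$ with arbitrary ${\bf w}(t)$. Hence $\nu_0=\nu_1=0$. The mode~\eqref{eq:gauge} gives $\nu_2=0$ and shows that $M$ is gauge invariant. In particular, the coefficients of $\ddot\xi$ and $\dot\xi$ show that $A$ enters $M$ only through $\dot\psi+HA$ and $y$.

Finally, take $\xi^i=2({\bf w}\cdot{\bf x})x^i-x^2w^i$ with constant ${\bf w}$. This gives $\psi=-2{\bf w}\cdot{\bf x}$ and no other perturbation, so $M$ contains no undifferentiated $\psi$. Thus
\begin{equation}\label{eq:M}
M=2G(\dot\psi+HA)+\beta\cdot y+\omega\cdot\dphi
=2G\big(\dot{\tp}+\g A\big)-\varrho\cdot\dphi ,
\end{equation}
where
\begin{equation}
\tp=\psi+\frac{\beta\cdot\dphi}{2G},\qquad
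\g=H-\frac{\beta\cdot\dot\phi}{2G},\qquad
\varrho=2G\Big(\frac{\beta}{2G}\Big)^{\cdot}-\omega .
\end{equation}
On the mode~\eqref{eq:gauge}, $\tp=\g\xi$.

\emph{(ii) The homogeneous part.} Define $L_1$ by $L_0=a^3[L_1-3M^2/(4G)]$. A dilatation $\xi^i=w(t)x^i$ gives $\psi=-w$ and $\sigma=a^2\dot w\,x^2/2$. For this mode $s=-\nabla^2\sigma/a^2=3\dot\psi$ and $M=2G\dot\psi$. The terms $sM-3M^2/(4G)$ enter the $q$ equations only through $s-3M/(2G)$, which vanishes, and $\nabla^2q=0$. So the Euler--Lagrange operator of $a^3L_1$ annihilates an arbitrary $\psi(t)$. By self-adjointness, $L_1$ can be taken independent of $\psi$.

The same operator annihilates the mode~\eqref{eq:gauge} with $\xi=\xi(t)$. The coefficient of $\dddot\xi$ excludes $\dot A^2$ and $\dot A\,\delta\dot\phi$ from $L_1$. After integration by parts,
\begin{equation}
L_1=\tfrac12y\cdot\cK y+y\cdot\cD\dphi-\tfrac12\dphi\cdot\cM\dphi
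+A\left(r\cdot\dphi+r_1\cdot y+\tfrac12r_2A\right),
\end{equation}
with $\cK$ and $\cM$ symmetric. In the $\dphi$ equation, the coefficient of $\ddot\xi$ gives $r_1=0$, and that of $\dot\xi$ gives
\begin{equation}\label{eq:r}
r=\cK\ddot\phi+\cD\dot\phi .
\end{equation}
In the $A$ equation, the coefficient of $\dot\xi$ gives $r_2=0$.

\emph{(iii) The gradient terms.} On the mode~\eqref{eq:gauge}, the order $k^2$ part of the $q$ equations is
\begin{equation}\label{eq:k2}
a\Gamma q-(a\,m_1\xi)^{\cdot}+a\,m_0\xi=0 .
\end{equation}
The coefficient of $\dot\xi$ shows that the $A$ column of $\Gamma$ is $-m_1=-(0,2G,\beta)$. So $A$ appears in $\frac12q\cdot\Gamma q$ only as $-2GA\tp$.

We have obtained, without dividing by $\g$, $H$ or $\dot\phi$,
\begin{align}\label{eq:L}
L={}&a^3\Big[sM-\frac{3M^2}{4G}+\tfrac12y\cdot\cK y+y\cdot\cD\dphi-\tfrac12\dphi\cdot\cM\dphi+A\,r\cdot\dphi\Big]\nonumber\\
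&+ak^2\Big[-2GA\tp+F\tp^2+\tp\,f\cdot\dphi-\tfrac12\dphi\cdot\cF\dphi\Big].
\end{align}
We call $\cK$ the kinetic matrix and $\cF$ the gradient matrix. The coefficients of $\xi$ in $M$ and in Eq.~\eqref{eq:k2} give
\begin{equation}\label{eq:ids}
2G\dot\g+\varrho\cdot\dot\phi=0,\qquad
2F\g-f\cdot\dot\phi=\frac2a(aG)^{\cdot},\qquad
\g f+\cF\dot\phi=\varrho .
\end{equation}
The Hessian of $L_0$ with respect to $(\dot{\tp},\delta\dot\phi)$ is $a^3\,{\rm diag}(-6G,\cK)$. Hence $\det\cK\neq0$ says precisely that the background evolution equations are nondegenerate in $\ddot a$ and $\ddot\phi$.

For one Horndeski field, setting $\dphi=0$ identifies $G=\mathcal G_T$, $F=\cF_T$ and $\g=\Theta/\mathcal G_T$ in the notation of Ref.~\cite{KYY}. The usual stability coefficients then satisfy
\begin{equation}\label{eq:KYY}
\dot\phi^2\cK=2\g^2\mathcal G_S,\qquad
\dot\phi^2\cF=2\g^2\left[\frac1a\Big(\frac{aG}{\g}\Big)^{\cdot}-F\right]=2\g^2\cF_S .
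\end{equation}

\subsection{Regular first order equations}\label{sec:reg}

Assume $\det\cK\neq0$ on $\cI$. Varying $s$ gives $M=0$, so the $M^2$ term does not affect the other equations and can be dropped. Introduce the momenta
\begin{equation}
P=2a^3Gs,\qquad \pi=a^3(\cK y+\cD\dphi).
\end{equation}
The Lagrangian becomes $P\dot{\tp}+\pi\cdot\delta\dot\phi-\cH-A\,\cC$, where
\begin{align}
\cC={}&2aGk^2\tp-\g P+\dot\phi\cdot\pi-a^3r\cdot\dphi,\label{eq:C}\\
\cH={}&\frac{1}{2a^3}(\pi-a^3\cD\dphi)\cdot\cK^{-1}(\pi-a^3\cD\dphi)
+\frac{a^3}{2}\dphi\cdot\cM\dphi+\frac{P\,\varrho\cdot\dphi}{2G}\nonumber\\
&+ak^2\Big[\tfrac12\dphi\cdot\cF\dphi-\tp\,f\cdot\dphi-F\tp^2\Big].\label{eq:H}
\end{align}
These expressions are polynomial in $k^2$. We use them also at $k=0$, where they describe the long wavelength limit at fixed $s$.

Choose any constant $\mu>0$, let $\kappa=\sqrt{k^2+\mu^2}$, and define $Z\in\mathbb C^{N+1}$ by
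\begin{equation}
Z_0=\sqrt\kappa\,\tp+\frac{iP}{\sqrt\kappa},\qquad
Z_I=\sqrt\kappa\,\dphi^I+\frac{i\pi_I}{\sqrt\kappa}.
\end{equation}
With $\langle X,Y\rangle={\rm Re}(X^\dagger Y)$, write $\cH=\frac12\langle Z,hZ\rangle$, where $h$ is real-linear and symmetric. The constraint is $\cC=\langle c,Z\rangle$, with
\begin{equation}\label{eq:c}
c_0=\frac{2aGk^2}{\sqrt\kappa}-i\sqrt\kappa\,\g,\qquad
c_I=-\frac{a^3r_I}{\sqrt\kappa}+i\sqrt\kappa\,\dot\phi^I .
\end{equation}
The equations of motion read
\begin{equation}\label{eq:Z}
\dot Z=-i(hZ+Ac),\qquad \langle c,Z\rangle=0 .
\end{equation}
By Eq.~\eqref{eq:r}, the gauge mode~\eqref{eq:gauge} is $Z=i\xi c$, $A=-\dot\xi$. Substituting it into Eq.~\eqref{eq:Z} gives
\begin{equation}\label{eq:cdot}
\dot c=-h(ic).
\end{equation}
This identity extends to $k=0$ by continuity.

The vector $c$ never vanishes. For $k>0$ we have ${\rm Re}\,c_0>0$. For $k=0$, a zero of $c$ at one time would imply $c\equiv0$, because Eq.~\eqref{eq:cdot} is linear and homogeneous. Then $\dot\phi\equiv0$ and $H=\g\equiv0$, which is the excluded Minkowski background.

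The unit vector $n=c/|c|$ is therefore smooth. Moreover ${\rm Re}\,n_0\geq0$, so $|1+n_0|\geq1$. Let $e_0,e_I$ be the standard basis of $\mathbb C^{N+1}$, and let $U$ be the $(N+1)\times N$ matrix of Householder type with columns
\begin{equation}\label{eq:U}
U_I=e_I-\frac{\bar n_I}{1+\bar n_0}\,(n+e_0).
\end{equation}
Using $n^\dagger(n+e_0)=1+\bar n_0$ and $|n+e_0|^2=2+n_0+\bar n_0$, one finds $n^\dagger U=0$ and $U^\dagger U=1$. Our variables are
\begin{equation}\label{eq:W}
W=U^\dagger Z,\qquad\text{that is,}\qquad
W_I=Z_I-\frac{n_I\,(n^\dagger Z+Z_0)}{1+n_0}.
\end{equation}
They are gauge invariant because $U^\dagger c=0$.

On the constraint surface, $Z=UW+i\tau n$ with $\tau$ real. The gauge transformation $\xi=-\tau/|c|$ sets $\tau=0$. In particular, $W\equiv0$ only for pure gauge solutions. Inserting $Z=UW$ into Eq.~\eqref{eq:Z} and multiplying by $U^\dagger$ gives
\begin{equation}\label{eq:main}
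\boxed{\;\dot W=-i\,U^\dagger h(UW)-U^\dagger\dot U\,W.\;}
\end{equation}
The isometry $U$ preserves the symplectic form ${\rm Im}(X^\dagger Y)$. So ${\rm Re}\,W$ and ${\rm Im}\,W$ are canonically conjugate, and Eq.~\eqref{eq:main} has the real Hamiltonian
\begin{equation}\label{eq:HW}
\cH_W=\cH(UW)-\tfrac i2\,W^\dagger U^\dagger\dot U\,W .
\end{equation}

Conversely, given a solution of Eq.~\eqref{eq:main}, put
\begin{equation}\label{eq:lift}
Z=UW,\qquad A=-\frac{\langle n,hZ\rangle+{\rm Im}(n^\dagger\dot UW)}{|c|}.
\end{equation}
The constraint holds. The residual $\mathcal Y=\dot Z+i(hZ+Ac)$ satisfies $U^\dagger\mathcal Y=0$ by Eq.~\eqref{eq:main}, and ${\rm Im}(n^\dagger\mathcal Y)=0$ by the choice of $A$. Its last component is
\begin{equation}
\langle c,\mathcal Y\rangle=\frac{d}{dt}\langle c,Z\rangle-\langle\dot c+h(ic),Z\rangle=0 .
\end{equation}
Thus all the linearized equations hold, and we have proved the following.

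\medskip\noindent\textbf{Result 1.} \emph{If $G>0$ and $\det\cK\neq0$ on $\cI$, the scalar perturbations modulo gauge are in one-to-one correspondence with the solutions of Eq.~\eqref{eq:main}. The variables~\eqref{eq:W}, the coefficients of Eq.~\eqref{eq:main} and the reconstruction~\eqref{eq:lift} are smooth in $(t,k^2)$ on $\cI\times[0,\infty)$.}
\medskip

At each time, these objects involve only background quantities and their derivatives at that time. No auxiliary differential equation has to be solved to construct them.

\subsection{Singularities that cannot be removed}\label{sec:sharp}

For $k>0$, consider the gauge invariant quantities
\begin{equation}
\chi=\dphi+\dot\phi\,\sigma,\qquad \upsilon=y+\ddot\phi\,\sigma,\qquad \Pi=a^3(\cK\upsilon+\cD\chi).
\end{equation}
They equal $\dphi$, $y$ and $\pi$ in the Newtonian gauge $P=0$. In that gauge the constraint gives
\begin{equation}\label{eq:psiN}
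\tp=\frac{a^3r\cdot\chi-\dot\phi\cdot\Pi}{2aGk^2},
\end{equation}
and $\dot P=0$ gives $2aGk^2A=-\partial\cH/\partial\tp$. By the chain rule, the equations for $(\chi,\Pi)$ are Hamilton's equations for $\cH_{\rm N}$, the value of $\cH$ at $P=0$ and at this $\tp$. The equation for $\dot{\tp}$ follows from the conservation of $\cC$. This reduction divides by $k^2$, unlike Eq.~\eqref{eq:main}, but it suffices at fixed $k>0$.

Take a basis of $2N$ solutions. By Liouville's theorem, the determinant of their $(\chi,\Pi)$ components is a nonzero constant. Therefore
\begin{equation}
\det(\chi,\upsilon)=\frac{\rm const}{a^{3N}\det\cK}.
\end{equation}
If $\det\cK\to0$, some entry on the left must be unbounded. If $\dphi$, $y$ and $\sigma$ were bounded in some gauge, $\chi$ and $\upsilon$ would be bounded too. This gives the converse of Result~1.

\medskip\noindent\textbf{Result 2.} \emph{Let $G>0$ on $[t_1,t_*]$, and let $\det\cK$ vanish on this interval only at $t_*$. For every $k>0$ there is a solution for which, in every gauge, at least one of $\dphi$, $y$ and $\sigma$ is unbounded as $t\to t_*$.}
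\medskip

In Horndeski theory a zero of $G$ is not removable either, since the Wronskian of the tensor modes is proportional to $1/(a^3G)$.

\subsection{Uniformity in the wavenumber}\label{sec:unif}

Assume now that $\cK$ is positive definite. Below, $C$ denotes constants independent of $k$ and $t$, and order symbols are uniform in $t\in\cI$ and $k\geq0$. On bounded ranges of $k$ the estimates follow from Result~1 by compactness, so only large $k$ needs attention.

By Eq.~\eqref{eq:c}, ${\rm Re}\,c_0$ grows as $\kappa^{3/2}$, while all other components are $O(\kappa^{1/2})$. Hence
\begin{equation}
|c|\geq C^{-1}\kappa^{3/2},\qquad n=e_0+O(\kappa^{-1}),\qquad \dot U=O(\kappa^{-1}).
\end{equation}
For $Z=UW$ it follows that $Z_0=O(\kappa^{-1})|W|$ and $Z_I=W_I+O(\kappa^{-1})|W|$.

In terms of $Z$, the terms of order $\kappa$ in Eq.~\eqref{eq:H} are the $\pi\cdot\cK^{-1}\pi$ term and the three gradient terms. Two of the latter contain $Z_0$ and so contribute only at order one. Writing $W=x+ip$, we obtain
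\begin{equation}\label{eq:split}
\cH_W=\kappa\,\cE+\cH_{\rm rem},\qquad
\cE=\frac{p\cdot\cK^{-1}p}{2a^3}+\frac a2\,x\cdot\cF x ,
\end{equation}
where $\cH_{\rm rem}$ is a quadratic form with $O(1)$ coefficients.

If $\cF$ is positive definite on $\cI$, then $\cE$ is comparable to $|W|^2$. Since $\{\cE,\kappa\cE\}=0$,
\begin{equation}
\Big|\frac{d\cE}{dt}\Big|=\big|\partial_t\cE+\{\cE,\cH_{\rm rem}\}\big|\leq C\,\cE .
\end{equation}
Gr\"onwall's inequality then bounds the evolution independently of $k$.

Suppose instead that $\cF(t_0)$ is not positive definite. Set $t=t_0+T/\kappa$ and let $k\to\infty$. On bounded ranges of $T$, the solutions converge to those of
\begin{equation}
\frac{dx}{dT}=a^{-3}\cK^{-1}p,\qquad \frac{dp}{dT}=-a\,\cF x ,
\end{equation}
with coefficients frozen at $t_0$. The matrix $\cK^{-1}\cF$ has an eigenvalue that is zero or negative. The frozen system therefore has a solution that grows linearly or exponentially in $|T|$, and no bound independent of $k$ can hold.

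\medskip\noindent\textbf{Result 3.} \emph{Let $G>0$ and let $\cK$ be positive definite on $\cI$. There is a constant $C$ such that every solution obeys
\begin{equation}\label{eq:bound}
|W(t)|\leq C\,|W(t')|\qquad\text{for all }t,t'\in\cI\text{ and all }k\geq0
\end{equation}
if and only if $\cF$ is positive definite throughout $\cI$.}
\medskip

The norm $|W|$ controls the metric as well. Inserting $h=O(\kappa)$ and the estimates above into Eq.~\eqref{eq:lift} gives
\begin{equation}
|A|+|\psi|+|\dphi|+|s|+\kappa^{-1}|y|\leq C\kappa^{-1/2}|W| .
\end{equation}
With spatial coordinates in which $B=0$, the remaining metric component obeys $k^2\dot E=-s$. So when Eq.~\eqref{eq:bound} holds, one gauge keeps every metric perturbation bounded in both the infrared and the ultraviolet. Also, an error made in $W$ at any time is amplified at most by the factor $C$, whatever the wavenumber.

\section{Galileon bounce}\label{sec:gal}

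For one field we can use $U=(-\bar n_1,\bar n_0)^{\rm T}$. This differs from Eq.~\eqref{eq:U} by the smooth phase $(1+n_0)/(1+\bar n_0)$, so Results~1 and~3 are unchanged. Then $W=(c_0Z_1-c_1Z_0)/|c|$, or explicitly
\begin{align}
|c|\,W&=2aGk^2\dphi+\dot\phi P+\g\pi+a^3r\tp
+i\Big[\frac{2aGk^2\pi+a^3rP}{\kappa}-\kappa\,(\dot\phi\psi+H\dphi)\Big],\\
|c|^2&=\kappa\,(\g^2+\dot\phi^2)+\frac{4a^2G^2k^4+a^6r^2}{\kappa}.
\end{align}
The Hamiltonian is $\cH(-\bar n_1W,\bar n_0W)-\frac12{\rm Im}(n^\dagger\dot n)\,|W|^2$.

The homogeneous coefficients are easily found when the background Lagrangian is written as $a^3\ell(H,\phi,\dot\phi)$. Substitute $a\to ae^{-\psi}$ and $\phi\to\phi+\dphi$, expand to second order, and use $(a^3\ell_{\dot\phi})^{\cdot}=a^3\ell_\phi$. Comparison with Eq.~\eqref{eq:L} at $k=A=s=0$ gives
\begin{gather}
G=-\tfrac16\ell_{HH},\qquad \beta=\tfrac13\ell_{H\dot\phi},\qquad \omega=\tfrac13\ell_{H\phi}-\ell_{\dot\phi},\nonumber\\
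\cK=\ell_{\dot\phi\dot\phi}+\frac{3\beta^2}{2G},\qquad
\cD=\ell_{\dot\phi\phi}+\frac{3\beta\omega}{2G},\qquad
\cM=-\ell_{\phi\phi}-\frac{3\omega^2}{2G}.\label{eq:recipe}
\end{gather}

The model of Ref.~\cite{Raveendran} has the Lagrangian $R/2+K(X,\phi)-b(\phi)X\Box\phi$, with $X=-(\partial\phi)^2/2$. For it, $F=1$ and
\begin{equation}
\ell=-3H^2+K+bH\dot\phi^3-\tfrac16b_\phi\dot\phi^4 .
\end{equation}
Equations~\eqref{eq:recipe} and~\eqref{eq:ids} yield
\begin{gather}
G=1,\qquad \beta=-f=b\dot\phi^2,\qquad \g=H-\tfrac12b\dot\phi^3,\qquad
\varrho=\dot\phi\,(K_X+3bH\dot\phi+2b\ddot\phi),\nonumber\\
\cK=K_X+\dot\phi^2K_{XX}+6bH\dot\phi-2b_\phi\dot\phi^2+\tfrac32b^2\dot\phi^4,\qquad
\cF=K_X+2b(\ddot\phi+2H\dot\phi)-\tfrac12b^2\dot\phi^4 .
\end{gather}

Where $\dot\phi\neq0$, we may choose $\dphi=0$. Then $\tp$ and $\sigma$ equal $\cR=\psi+H\dphi/\dot\phi$ and $\Sigma=\sigma+\dphi/\dot\phi$, and $\pi=-a^3\cK\dot\phi A$. The constraint and the equations for $\tp$ and $P$ become
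\begin{equation}
A=\frac{k^2}{a^2\theta}(\cR-\g\Sigma),\qquad \dot\cR=-\g A,\qquad \dot\Sigma+H\Sigma=\cR-A,
\qquad \theta=\tfrac12\dot\phi^2\cK .
\end{equation}
This is the system of Ref.~\cite{Raveendran}, which is singular at every zero of $\theta$. Results~1 and~2 separate these zeros into two kinds. Those due to $\dot\phi$ are removed by passing to $W$. Isolated zeros of $\cK$ are true singularities.

A simple case in which the degeneracies coincide is $b=0$, $K=X-g\phi$ with $g\neq0$, and $\phi=\dot\phi=H=0$ at $t=0$. There $\dot\phi\simeq-gt$ and $\g=H\simeq-g^2t^3/6$. At $t=0$ the variable $\Sigma$ generically diverges, and $\dot\phi\psi+H\dphi$ vanishes for every regular solution. In contrast, $|c|^2=(4a^2k^4+a^6g^2)/\kappa>0$ and $\cK=\cF=1$. So $W$ is regular and obeys Eq.~\eqref{eq:bound}.

\section{Beyond Horndeski bounce}\label{sec:bh}

In Horndeski theory, a bounce that is stable at all times is obstructed by no-go theorems~\cite{nogo}. These are evaded by adding the beyond Horndeski terms with coefficients $F_4$ and $F_5$, which we take to be smooth. The single field quadratic action, without fixing the time slicing, is given in Eqs.~(3) and~(6) of Ref.~\cite{MRV}. It has the form~\eqref{eq:general} apart from one term with three derivatives, $ak^2\lambda\dot\phi^2\,\delta\dot\phi\,\psi$. In the normalization of that paper,
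\begin{equation}
\lambda=-4F_4\dot\phi-12HF_5\dot\phi^2 .
\end{equation}
Up to a total derivative, this is also the only three-derivative term of
\begin{equation}
\Delta L=ak^2\lambda\,(\dot\phi\,y-\ddot\phi\,\dphi)\,Q,\qquad Q=\dot\phi\psi+H\dphi=\dot\phi\tp+\g\dphi .
\end{equation}
Both factors in $\Delta L$ are gauge invariant. It does not contain $\sigma$, and its contribution to the equations vanishes when $\nabla^2q=0$. The argument of section~\ref{sec:action} therefore applies to $L-\Delta L$, which has the form~\eqref{eq:L} and satisfies Eq.~\eqref{eq:ids}.

The momentum is now $\pi=a^3(\cK y+\cD\dphi)+ak^2\lambda\dot\phi Q$. The constraint~\eqref{eq:C} and the gauge mode $Z=i\xi c$ are unchanged. In Eq.~\eqref{eq:H} one replaces $\pi$ by $\pi-ak^2\lambda\dot\phi Q$ and adds $ak^2\lambda\ddot\phi\,\dphi\,Q$. Section~\ref{sec:reg} then applies word for word.

The Hamiltonian now contains $k^4$, so the uniform bound needs a different norm. Assume $\cK>0$. For $k\geq\mu$, use the Newtonian gauge, with $\chi=\dphi$ and $\pi=k^2\eta$. The pair $(\chi,\eta)$ has the Hamiltonian $\cH_{\rm N}/k^2$. Define
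\begin{equation}
\epsilon=\frac{\lambda\dot\phi^2}{2G},\qquad \alpha_1=1+\epsilon\dot\phi,\qquad \alpha_2=-a\lambda\dot\phi\g,\qquad
u=\alpha_1\eta+\alpha_2\chi,\qquad v=\alpha_1\chi-\alpha_2\eta .
\end{equation}
Equation~\eqref{eq:psiN} gives $\tp=\psi_0+O(k^{-2})\chi$, with $\psi_0=-\dot\phi\eta/(2aG)$. Hence
\begin{align}
\frac{\cH_{\rm N}}{k^2}&=\frac{k^2u^2}{2a^3\cK}+O(1)\,u\chi+\cH_1(\chi,\eta)+O(k^{-2}),\\
\cH_1&=a\lambda\ddot\phi\,\chi(\dot\phi\psi_0+\g\chi)+a\big(\tfrac12\cF\chi^2-f\psi_0\chi-F\psi_0^2\big),
\end{align}
where the last order symbol denotes a quadratic form in $(\chi,\eta)$. The effective gradient coefficient is
\begin{align}\label{eq:Fhat}
\widehat\cF&=\frac{2\cH_1(\alpha_1,-\alpha_2)+\dot\alpha_1\alpha_2-\alpha_1\dot\alpha_2}{a}\nonumber\\
&=\alpha_1^2\cF+2\alpha_1\g(\lambda\ddot\phi+\epsilon f)-2F\epsilon^2\g^2+\frac{\dot\alpha_1\alpha_2-\alpha_1\dot\alpha_2}{a}.
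\end{align}

Suppose $\widehat\cF>0$. Then $\rho^2=\alpha_1^2+\alpha_2^2$ is positive, because $\alpha_1=\alpha_2=0$ would force $\g=0$ and $\widehat\cF=0$. Hamilton's equations give
\begin{equation}
\dot u=\dot\alpha_1\eta+\dot\alpha_2\chi-(\alpha_1\partial_\chi-\alpha_2\partial_\eta)\frac{\cH_{\rm N}}{k^2}.
\end{equation}
The derivative in parentheses annihilates $u$, and at $u=0$ we have $(\chi,\eta)=(\alpha_1,-\alpha_2)\,v/\rho^2$. Consequently
\begin{equation}
\dot u=-\frac{a\widehat\cF}{\rho^2}\,v+O(1)\,u+O(k^{-2})\,v,\qquad
\dot v=\frac{k^2\rho^2}{a^3\cK}\,u+O(1)\,u+O(1)\,v .
\end{equation}
Consider the energy
\begin{equation}
\widehat\cE=\frac{k^2\rho^2u^2}{a^3\cK}+\frac{a\widehat\cF v^2}{\rho^2}.
\end{equation}
In its time derivative the terms of order $k^2uv$ cancel. What remains is $O(k^2u^2+v^2)$, so $|d\widehat\cE/dt|\leq C\widehat\cE$.

\medskip\noindent\textbf{Result 4.} \emph{Result~1 holds in single field beyond Horndeski theory. If $\cK>0$ and $\widehat\cF>0$ on $\cI$, the evolution is bounded independently of $k$, in the norm $|W|$ for $0\leq k\leq\mu$ and in the norm $(k^2u^2+v^2)^{1/2}$ for $k\geq\mu$.}
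\medskip

These are the familiar stability conditions, continued through their poles. The first relation in Eq.~\eqref{eq:KYY} still holds. For the second, $\dot\phi^2\alpha_2=-2aG\g(\alpha_1-1)$ implies
\begin{equation}
\dot\phi^2(\dot\alpha_1\alpha_2-\alpha_1\dot\alpha_2)
=2aG\g\dot\alpha_1+2\alpha_1(\alpha_1-1)(aG\g)^{\cdot}-2a\alpha_1\g\lambda\dot\phi^2\ddot\phi .
\end{equation}
Inserting this into Eq.~\eqref{eq:Fhat}, and eliminating $f\dot\phi$ and $\cF\dot\phi^2$ by Eq.~\eqref{eq:ids}, gives
\begin{equation}
\dot\phi^2\widehat\cF=2\g^2\left[\frac1a\Big(\frac{aG\alpha_1}{\g}\Big)^{\cdot}-F\right].
\end{equation}
The bracket is the gradient coefficient in Eq.~(10c) of Ref.~\cite{MRV}, multiplied by $\dot\phi^2$. The no-go theorems are evaded there by letting $\alpha_1$ change sign. Result~4 covers those zeros together with the $\g$-crossings and turning points.

\section{Discussion}\label{sec:disc}

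The points $\g=0$ and $\dot\phi=0$ are zeros of individual components of the vector $c$. Variables obtained by dividing by one component fail where it vanishes. The variables $W$ require only that the whole vector be nonzero. For second order theories with $G>0$, the only remaining singularities are degeneracies of the background equations themselves, and these cannot be removed. The evolution bound holds with a single constant from $k=0$ to $k=\infty$.

The variables are not polynomial in $k^2$, so they are nonlocal in space. The constant in the bound depends on the background and on the time interval. The construction does not cure a gradient instability, as Result~3 makes precise, and it leaves the no-go theorems of Ref.~\cite{nogo} intact.

Our analysis is linear and restricted to spatially flat backgrounds. Beyond second order theories, we have treated only the single field beyond Horndeski class, and there we have proved sufficient conditions only. Spatial curvature, anisotropy and more general degenerate theories are not addressed.

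\end{document}
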